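\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cE{\mathcal E}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On Indecomposable Brackets in Braided Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pareigis constructed an $n$-ary bracket on the primitive elements of a group-graded braided Hopf algebra for every $\zeta$-family of degrees, $\zeta$ a primitive $n$-th root of unity. Over a field of characteristic zero we allow arbitrary $\zeta$ and find all $n\ge3$ for which a $\zeta$-family carries a bracket that cannot be built from shorter ones. The condition is $\zeta^{n(n-1)}=1$ and $\zeta^{2(n-1)}\ne1$. For every abelian group and every bicharacter we then show that the brackets are generated in bounded length if and only if the braiding is symmetric. The symmetric braidings are also the only ones for which every Lie algebra, taken with all brackets and all their identities, embeds into its enveloping algebra.
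\end{abstract}

\maketitle

\section{Introduction}

The commutator generates all multilinear operations on the primitive elements of ordinary Hopf algebras, and every Lie algebra embeds into its enveloping algebra. We want to see how much of this survives in a braided category.

Let $k$ be a field of characteristic zero, $G$ an abelian group, and $\chi:G\times G\to k^*$ a bicharacter, so that the $G$-graded vector spaces form a braided category. A tuple $(g_1,\dots,g_n)$ in $G$ is a \emph{$\zeta$-family} if $\chi(g_i,g_j)\chi(g_j,g_i)=\zeta^2$ for all $i\ne j$. The main theorem of Pareigis \cite[Theorem 3.1]{P} attaches to such a family an $n$-ary bracket preserving primitive elements, provided that $\zeta$ is a primitive $n$-th root of unity. He defined Lie algebras by means of these brackets. In \cite[Section 4]{P} he asked whether they generate all operations on primitive elements, and he pointed out the need for a Poincar\'e--Birkhoff--Witt theorem.

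Kharchenko \cite{K1} proved that a nonzero multilinear operation in degrees $g_1,\dots,g_n$ exists if and only if $\prod_{i\ne j}\chi(g_i,g_j)=1$. In that case the dimension of the space of operations lies between $(n-2)!$ and $(n-1)!$ \cite{K2}. When no proper subfamily satisfies the existence condition, a situation also studied in \cite{FG,HZ}, none of these operations is composed of shorter ones. This already shows that the brackets of \cite{P} do not suffice for some $\chi$. For $\zeta$-families with a fixed $\zeta$, however, it applies to a single length. In greater lengths there are many composite operations, and the existence theorem does not tell whether there are any others. Our main result, Theorem \ref{main}, decides this in all cases:

\begin{quote}
\emph{A $\zeta$-family of length $n\ge3$ carries a bracket which is not a linear combination of composites of shorter brackets if and only if $\zeta^{n(n-1)}=1$ and $\zeta^{2(n-1)}\ne1$.}
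\end{quote}

For example, let $G=\Z/3\Z$ with a nontrivial bicharacter. On elements of degree $1$ the construction of \cite{P} gives brackets of lengths $3$ and $6$. We find that a new bracket is needed in every length divisible by $3$, and in no other.

One may respond by admitting all brackets and all their identities into the definition of a Lie algebra. This is the point of view of Kharchenko's quantum Lie operations, and of the operad of primitives studied by Westerland \cite{W}, who notes how little is known about its generators. The structure theorems of Ardizzoni \cite{A} and of \cite{W} use further operations, which become primitive only in iterated quotients. We show in Theorem \ref{dich} that, for every $G$ and every nonsymmetric $\chi$, the brackets are not generated in bounded length, and some Lie algebra with all brackets and all identities fails to embed into its enveloping algebra. So each of the two classical properties characterizes Lie color algebras. We do not treat positive characteristic, nor the embedding problem for algebras equipped only with the brackets of \cite{P}.

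The proofs use the relation between quantum shuffle algebras and the twisted homology of configuration spaces, due to Schechtman and Varchenko \cite{SV} and to Ellenberg, Tran and Westerland \cite{ETW}. Composite brackets become cycles near the boundary of a moduli space of pointed spheres, as in Getzler's gravity operad \cite{G}. Most of our new brackets are square integrable holomorphic forms on this space. Such forms are familiar from the work of Deligne and Mostow \cite{DM} and of Ramadas \cite{Ra}.

\section{Bicharacters, Brackets, and Configurations}

Throughout $k$ has characteristic zero and $t(g,h):=\chi(g,h)\chi(h,g)$. We call $\chi$ \emph{symmetric} if its braiding is a symmetry, that is, if $t=1$.

A \emph{family} is a finite set $I$ indexing letters $x_i$ of degrees $g_i\in G$. We put
$$q_{ij}=\chi(g_i,g_j),\qquad t_{ij}=q_{ij}q_{ji},\qquad t_S=\prod_{\{i,j\}\subset S}t_{ij}\quad(S\subset I).$$
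Following Kharchenko we call $S$ \emph{conforming} if $|S|\ge2$ and $t_S=1$. The free algebra on the $x_i$ is a braided Hopf algebra in which the $x_i$ are primitive and $(1\otimes x_i)(x_j\otimes1)=q_{ij}\,x_j\otimes x_i$. Let $T(I)$ be its multilinear part.

\begin{defn}
A \emph{bracket} on $I$ is a primitive element of $T(I)$. The brackets form a space $P(I)$. For $S\subset I$ let $I/S$ be the family in which $S$ is replaced by one letter $a$ of degree $\sum_{i\in S}g_i$. Substituting brackets on $S$ for $a$ embeds $T(I/S)\otimes P(S)$ into $T(I)$. Let $T_S$ be the image, and let $D_S\subset P(I)$ be the image of $P(I/S)\otimes P(S)$. A bracket is \emph{indecomposable} if it does not lie in
$$D(I):=\sum_{2\le|S|<|I|}D_S.$$
\end{defn}

The brackets are exactly the multilinear polynomials which take primitive elements of the given degrees to primitive elements in every Hopf algebra of the category.

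\begin{rem}\label{red}
The subspaces $P(I)$, $T_S$, $D_S$ depend, up to a simultaneous automorphism of $T(I)$, only on the numbers $t_{ij}$, $i\neq j$. Indeed, to pass from $q_{ij}$ to $\epsilon_{ij}q_{ij}$ with $\epsilon_{ij}\epsilon_{ji}=1$, order $I$ and multiply each word by the $\epsilon_{ij}$ for all $i<j$ such that $x_j$ precedes $x_i$. These subspaces are defined over $\mathbb Q(q_{ij})$. In proving statements about them we may therefore take $k=\C$ and apply automorphisms of $\C$. We let $k=\C$ for the rest of this section.
\end{rem}

Let $\Omega^m(I)$ be spanned by the tensors $w_1\otimes\dots\otimes w_m$ of nonempty words which together use each letter once. The reduced coproduct $\bar\Delta$ makes $\Omega^*(I)$ a complex, the cobar complex. Let $H^m(I)$ be its cohomology, so that $H^1(I)=P(I)$. Substitution of $A\in P(S)$ is a map of complexes and gives
$$H^m(I/S)\longrightarrow H^m(I),\qquad\gamma\mapsto\gamma(A).$$

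Let $X_I\subset\C^I$ be the space of configurations of distinct points. For $i\ne j$ let $L_{ij}=L_{ji}$ be the following rank one local system, pulled back from $\C^*$ along $z_j-z_i$. It has a basis $e_{ij}$ on the set where $z_i$ precedes $z_j$ in the lexicographic order of real and imaginary parts, and the counterclockwise continuation of $e_{ij}$ is $q_{ij}e_{ji}$. Put $L=L_I=\bigotimes_{\{i,j\}}L_{ij}$. Its monodromy around $z_i=z_j$ is $t_{ij}$.

Let $X'_S\simeq X_S$ consist of the configurations in the open unit disc with one chosen point at $0$. For a small positive continuous function $\varepsilon$ on $X_{I/S}$, replacing $z_a$ by the points $z_a+\varepsilon(z)\xi_i$ defines an open embedding
$$\Phi:X_{I/S}\times X'_S\longrightarrow X_I.$$
Shrinking these points linearly to $z_a$ identifies $\Phi^*L_I$ with $L_{I/S}\boxtimes L_S$. The first assertion of the next lemma is a case of the main isomorphism of \cite{ETW}. We recall its proof because we need the second.

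\begin{lma}\label{dict}
Let $n=|I|$. Then $H^m(I)\cong H_{n-m}(X_I,L)$, and under these isomorphisms $\gamma(A)=\pm\Phi_*(\gamma\times A)$.
\end{lma}

\begin{proof}
Let $X^{(m)}_I$ be the closed set of configurations lying on at most $m$ vertical lines. The set $X_I^{(m)}\setminus X_I^{(m-1)}$ is a disjoint union of convex cells of dimension $n+m$. Reading the lines from left to right, and each line upwards, labels these cells by the basis of $\Omega^m(I)$. Orient a cell by the $m$ real parts followed by the imaginary parts in a fixed order of $I$, and trivialize $L$ on it by the $e_{ij}$. The coboundary splits the $r$-th line into two. It carries the sign $(-1)^r$ and a factor $q_{ij}$ for each pair whose order is reversed. So the cellular complex with compact supports is $\Omega^*(I)$, and $H^m(I)=H_c^{n+m}(X_I,L)$. Poincar\'e duality gives the first assertion.

Restriction to $X^{(m)}_I$ is injective on $H_c^{n+m}$, so we may compute $\Phi_*(\gamma\times A)$ there. We have $\Phi^{-1}(X_I^{(m)})\subset X^{(m)}_{I/S}\times X'_S$. The restriction of $\gamma$ to $X^{(m)}_{I/S}$ is supported on a relatively compact open subset $U$ of the union of the top cells. If $\varepsilon$ is small and $z\in U$, then $\Phi(z,\xi)\in X_I^{(m)}$ only if $\xi$ lies on one vertical line. On this locus $\Phi$ maps each product of cells openly into the cell of the substituted tensor. It respects the trivializations, and it respects the orientations up to a fixed sign.
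\end{proof}

Put $Z=I\cup\{\infty\}$ and $t_{i\infty}=\prod_{j\in I\setminus i}t_{ij}^{-1}$. Let $M_Z$ be the moduli space of spheres with distinct points labelled by $Z$. It is a smooth affine variety of dimension $d=n-2$, and $X_I\cong\C\times\C^*\times M_Z$. The monodromy along $\C^*$ is $t_I$, so $H^*(I)=0$ unless $t_I=1$. If $I$ is conforming, then $L$ comes from $M_Z$, and the product with the circle gives
\begin{equation}\label{mod}
P(I)=H_d(M_Z,L),\qquad H^2(I)\supset H_{d-1}(M_Z,L).
\end{equation}

The Deligne--Mumford compactification of $M_Z$ has boundary divisors $\partial_S=\partial_{Z\setminus S}$, for $2\le|S|\le|Z|-2$. The open stratum of $\partial_S$ is $\partial^\circ_S=M_{S\cup o}\times M_{(Z\setminus S)\cup a}$, where $o$ and $a$ label the node. The monodromy of $L$ along a meridian $\mu_S$ of $\partial_S$ is $t_S$. If $t_S=1$, then $L$ extends to $\partial_S^\circ$, and taking the preimage of a cycle in the normal circle bundle defines the \emph{tube map}
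$$\tau_S:H_j(\partial_S^\circ,L)\longrightarrow H_{j+1}(M_Z,L).$$
Modulo affine transformations, $\Phi$ is homotopy equivalent to the inclusion of this circle bundle. Hence on both subspaces in (\ref{mod}) Lemma \ref{dict} reads
\begin{equation}\label{tube}
\gamma(A)=\pm\tau_S(A\times\gamma).
\end{equation}

\begin{lma}\label{forms}
Let $I$ be conforming, and let the $t_{ij}$ be roots of unity. The space $\cH$ of square integrable holomorphic $d$-forms on $M_Z$ with values in $L$ embeds naturally into $P(I)$, and the following hold.
\begin{enumerate}
\item Every nonzero element of $\cH$ is indecomposable.
\item $\omega\cap B=0$ for all $B\in\cH$ and $\omega\in H^1(M_Z,\C)$.
\item Let $t_{ij}=\exp(-2\pi\sqrt{-1}\,m_{ij})$ with $m_{ij}\in\mathbb Q$. Suppose that
$$|S|-1+\sum_{\{i,j\}\subset S}m_{ij}$$
is zero for $S=I$ and positive for $2\le|S|<n$. Then the form $\prod_{i<j}(z_i-z_j)^{m_{ij}}\,dz_3\wedge\dots\wedge dz_n$, where $z_1=0$ and $z_2=1$, belongs to $\cH$.
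\end{enumerate}
\end{lma}

\begin{proof}
Let $\tilde M$ be a finite cyclic cover trivializing $L$, and let $\bar M$ be a smooth projective compactification of it with normal crossings. A holomorphic $d$-form on $\tilde M$ is square integrable exactly when it extends to $\bar M$. By Deligne's theory \cite{D} we have $H^0(\bar M,\Omega^d)=F^dH^d_c(\tilde M)$. Taking an eigenspace of the covering group embeds $\cH$ into $H^d_c(M_Z,L)=H_d(M_Z,L)$.

(1) If $B\ne0$, then $\int B\wedge\bar B\ne0$. So $B$ has nonzero intersection number with a compact cycle. A tube can be pushed off every compact set, so by (\ref{tube}) no element of $D(I)$ has this property.

(2) The group $H^1(M_Z,\C)$ is spanned by logarithmic forms. Therefore $\omega\cup B\in F^{d+1}H_c^{d+1}(\tilde M)=0$.

(3) The condition for $S=I$ says that the form does not depend on the normalization of two points. If $\epsilon$ is a local equation of $\partial_S$, then at the general point of $\partial_S$ the form is $\epsilon^{c}\,d\epsilon/\epsilon$ times a holomorphic form, where $c$ is the displayed number. Since $c>0$ along every boundary divisor, the form is square integrable.
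\end{proof}

\section{Indecomposable Primitive Elements}

\begin{thm}\label{main}
Let $\zeta\in k^*$, and let $I$ be a $\zeta$-family of length $n\ge3$. There is an indecomposable bracket on $I$ if and only if
$$\zeta^{n(n-1)}=1\qquad\text{and}\qquad\zeta^{2(n-1)}\ne1.$$
\end{thm}

The proof needs two preparations. The first supplies exponents for Lemma \ref{forms} when $n$ is large. It modifies the union of nearly equal cliques which is extremal in Tur\'an's theorem.

\begin{lma}\label{graph}
Let $N\ge2$, $n\ge2N$, $2N\mid n(n-1)$, and $N\nmid n-1$. On a set $I$ of $n$ vertices there is a loopless multigraph with the following property. If $e(S)$ is the number of edges inside $S$, then
$$\phi(S):=2e(S)+(|S|-1)(2-|S|/N)$$
is zero for $S=I$ and positive for $2\le|S|<n$.
\end{lma}

\begin{proof}
For $n=2N$ take no edges. Otherwise $n=N\kappa+r$ with $\kappa\ge2$ and $2\le r\le N$. Put $\delta=r(r-1)/N\le r-1$. Divide $I$ into a set $R$ of size $N$, together with $r$ cliques of size $\kappa$ and $N-r$ cliques of size $\kappa-1$. There are no edges between different parts. The equation $\phi(I)=0$ amounts to
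$$2e(R)=(\kappa-2)(N-1)+\delta,$$
and $e(R)$ is an integer because $2N\mid n(n-1)$. Choose this many edges on $R$, with vertex degrees differing by at most one. Then every vertex of $I$ has degree at most $\kappa-1$, and at most $\delta$ vertices of $R$ have degree $\kappa-1$.

Fix $U\subset R$ and put $u=|U|$. Let $f(s)$ be the minimum of $\phi(S)$ over the sets with $S\cap R=U$ and $|S\setminus R|=s$. It is attained by spreading $S\setminus R$ as evenly as possible over the cliques. So $f$ is strictly concave between consecutive terms of
$$0,\ N,\ 2N,\ \dots,\ (\kappa-1)N,\ n-N.$$
It suffices to show that $f$ is positive at these points, apart from the value $0$ for $|S|=1$ or $S=I$. If $u=0$, we use $s=1$ in place of $s=0$.

For $0\le j\le\kappa-1$ a direct computation gives
$$f(jN)=\phi(U)+j(N+1-2u).$$
This settles the points $jN$ for $u\le1$. For $u\ge2$ we have $\phi(U)>0$, so among these points only $j=\kappa-1$ remains.

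In the remaining cases $S=I\setminus W$, where $W$ consists of $R\setminus U$ and possibly one vertex from each clique of size $\kappa$, and $w=|W|$ satisfies $0<w\le2N-2$. From $\phi(I)=0$ we get
$$\phi(I\setminus W)\ge2\sum_{v\in W}(\kappa-1-\deg v)+w(2r-1-w)/N.$$
This is positive if $w<2r-1$. If $w\ge2r-1$, then $r<N$ and so $\delta<r-1$. At most $r+\delta$ vertices of $W$ have degree $\kappa-1$. Hence
$$\phi(I\setminus W)\ge2(r-1-\delta)+(2-w/N)(w-2r+1)>0.\qedhere$$
\end{proof}

For small $n$ we eliminate one letter by the biproduct decomposition of Radford \cite{R} and Majid; see \cite{HS} for the facts recalled here. Consider the free algebra on $x,y_1,\dots,y_j$, and put $q=q_{xx}$. Let $\ad x$ be the braided commutator, and let $V_y$ be spanned by the elements $y^{(a)}=(\ad x)^ay$. The free algebra is the biproduct of $k[x]$ with the tensor Hopf algebra $T(V)$ of the Yetter--Drinfeld module $V=\bigoplus V_{y_i}$. The braiding $c$ of $V$ commutes with $\ad x$ and with the coaction of $k[x]$. It satisfies $c(y\otimes v)=\chi(\deg y,\deg v)\,v\otimes y$.

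A homogeneous element involving some $y_i$ is primitive if and only if it lies in $T(V)$, is primitive there, and is coinvariant. The coefficient of $x$ in the coaction is the skew derivation $E$ given by
\begin{equation}\label{E}
Ey^{(a)}=(a)_q\,(1-q^{a-1}t_{xy})\,y^{(a-1)},\qquad(a)_q=1+q+\dots+q^{a-1}.
\end{equation}

\begin{lma}\label{elim}
Let $(a)_q\ne0$ for $1\le a\le m$. Call $y$ regular if $q^{a-1}t_{xy}\ne1$ for these $a$. In $x$-degree $m$ the coinvariants are the kernel of $E$, and the following hold.
\begin{enumerate}
\item The full twist acts on the coinvariants of $V_{y_1}\otimes\dots\otimes V_{y_j}$ as the scalar $t_I$, where $I$ consists of $m$ copies of $x$ and of $y_1,\dots,y_j$.
\item Let $y$ be regular and let $U$ be a tensor product of spaces $V_{y_i}$. Then $\sum u_a\otimes y^{(a)}\mapsto u_0$ maps the coinvariants of $U\otimes V_y$ isomorphically onto the part of $U$ of $x$-degree $m$.
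\item If $j=2$ and $t_I=1$, the primitive elements of type $x^my_1y_2$ form a space isomorphic to the coinvariants of $V_{y_1}\otimes V_{y_2}$. It has dimension one if $y_2$ is regular.
\end{enumerate}
\end{lma}

\begin{proof}
By coassociativity the coefficient of $x^a$ in the coaction is $E^a/(a)_q!$, which gives the first claim.

(1) The square of the antipode of $T(V)$ is the full twist. On coinvariants this antipode agrees with that of the whole free algebra, whose square is $t_I$.

(2) By (\ref{E}), the equation $E(\sum u_a\otimes y^{(a)})=0$ says that each $u_{a+1}$ is a prescribed multiple of $Eu_a$.

(3) The primitive elements of $T(V)$ of this type are the $w-c(w)$ with $w\in V_{y_1}\otimes V_{y_2}$ and $c^2w=w$. Now use (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $k=\C$. Put $t=\zeta^2$. If $\zeta^{n(n-1)}\ne1$, then $P(I)=0$. So assume $\zeta^{n(n-1)}=1$, and let $N$ be the order of $t$. Then $2N\mid n(n-1)$.

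\emph{Step 1: if $N\mid n-1$, then $P(I)=D(I)$.} Here all $t_{i\infty}=1$, so $L$ is pulled back along $M_Z\to M_I$. The fibre is a sphere with $n$ punctures, and its first homology is a constant local system of rank $n-1$. Hence
$$\dim P(I)=(n-1)\dim H_{n-3}(M_I,L).$$
Placing the point $i$ at infinity shows that $H_{n-3}(M_I,L)\cong P(I\setminus i)$ for each $i$. It is therefore enough to see that
$$\bigoplus_{i\ne1}P(I\setminus i)\longrightarrow D(I),\qquad(u_i)\mapsto\sum_{i\ne1}\big(u_ix_i-\chi(\deg u_i,g_i)\,x_iu_i\big)$$
is injective. The words $x_1\cdots x_i$ of the image determine the part of $u_i$ beginning with $x_1$. That part determines $u_i$. For suppose that a nonzero bracket has no word beginning with $x_1$, and take a word $w'x_1w''$ in it with $w'$ shortest. Then $w'\otimes x_1w''$ cannot cancel in the coproduct, a contradiction.

From now on $N\nmid n-1$. By Remark \ref{red} we may assume that all $q_{ij}$ are equal to $q=\exp(\pi\sqrt{-1}/N)$.

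\emph{Step 2: $n\ge2N$.} Let $e_{ij}$ now denote the edge multiplicities of the graph in Lemma \ref{graph}, and put $m_{ij}=e_{ij}-1/N$. The number in Lemma \ref{forms}(3) is $\phi(S)/2$. So we obtain an indecomposable bracket.

\emph{Step 3: $n\le N$.} We begin with remarks valid for all $n<2N$. Call an integer $p$ \emph{admissible} if $2\le p<2N$ and $2N\mid p(p-1)$. Suppose that $P(I)=D(I)$. By linearizing and then identifying letters again, every primitive element of type $x^{n-j}y_1\cdots y_j$ is a sum of elements $u(r)$. Here $r$ is a primitive element, homogeneous in each letter, of admissible length $p<n$, and $u$ is primitive and linear in the letter replaced by $r$.

Since $q$ has order $2N>n$, no power $x^p$ is primitive, and each $y_i$ is regular. By (\ref{E}), $r$ must contain at least two of the $y_i$. If it contains all of them, then $u(r)$ is a multiple of $(\ad x)^{n-p}r$, and (\ref{E}) requires $q^{n+p-1}=1$. This means that
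$$p=n':=2N+1-n.$$

If $n\le N$, then $n'>n$. For $j=2$ there are thus no elements $u(r)$ at all, although Lemma \ref{elim}(3) provides a nonzero primitive element. This is a contradiction.

\emph{Step 4: $N+1<n<2N$.} We continue to suppose $P(I)=D(I)$ and take $j=3$. For admissible $p$ let $P_p$ be the space of primitive elements of type $x^{p-3}y_1y_2y_3$. Let $W_p$ be the space of coinvariants of this type in $V_{y_1}\otimes V_{y_2}\otimes V_{y_3}$. By Lemma \ref{elim}, $\dim W_p=p-2$, and the pure braid group $\Z\times F_2$ on three strands acts on $W_p$ through the free group $F_2$.

The primitive elements of $V^{\otimes3}$ are the common kernel of $1+c_1+c_1c_2$ and $1+c_2+c_2c_1$. Up to the sign character these are the Fox derivatives of the braid relation, whose presentation complex is aspherical. Shapiro's lemma now gives $P_p\cong H_2(\Z\times F_2,W_p)=H_1(F_2,W_p)$. Thus
\begin{equation}\label{dim}
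\dim P_p=p-2+\dim H_0(F_2,W_p).
\end{equation}

On $V_{y_1}\otimes V_{y_2}$ the map $\ad x$ is injective, with a cokernel of dimension one in each $x$-degree $a$. Modulo its image,
$$c(y_1\otimes y_2^{(a)})=q^{a+1}y_2^{(a)}\otimes y_1\equiv(-1)^aq^{(a+1)(a+2)/2}\,y_2\otimes y_1^{(a)}.$$
By Lemma \ref{elim}(2) the eigenvalues of $c_1^2$ on $W_p$ are therefore $q^{s(s-1)}$, $2\le s<p$. So $\dim H_0(F_2,W_p)$ is at most the number of admissible integers less than $p$.

Let $2N$ have $\nu$ distinct prime factors, and put $h=2^{\nu-1}-1$. There are $2h$ admissible integers, and they are permuted by $p\mapsto2N+1-p$. Let $n$ be the $i$-th of those greater than $N$. Then $h-i$ admissible integers are less than $n'$, and $2i-1$ of them lie in $[n',n)$.

We count the elements $u(r)$. If $r$ contains all three $y$'s, then $u(r)$ lies in $D'=(\ad x)^{n-n'}P_{n'}$, and $\dim D'\le n'-2+h-i$. If $r$ has length $p$ and contains just two specified $y$'s, then by Lemma \ref{elim}(3) both $r$ and $u$ are unique up to scalars. For $p<n'$ that lemma also gives a nonzero primitive $u'$ in $x$, $r$ and the third $y$ such that $u'(r)$ has length $n'$. By uniqueness $u$ is proportional to $(\ad x)^{n-n'}u'$, so $u(r)\in D'$. Comparing with (\ref{dim}) for $p=n$ we obtain
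\begin{equation}\label{ineq}
n-n'\le(h-i)+3(2i-1)=h+5i-3.
\end{equation}

This is impossible. We have $2N\ge3(h^2+1)$: this holds for $\nu=2$, and each further prime multiplies the right side by at most $5$. For admissible $p>N$ the numbers $(2p-2N-1)^2$ are distinct and congruent to $(2N+1)^2$ modulo $8N$. Moreover $n-n'=2n-2N-1>1$. So if $i=1$, then
$$(n-n')^2>4N\ge6(h^2+1)>(h+2)^2.$$
If $2\le i\le h$, then $h\ge3$ and
$$(n-n')^2>8N(i-1)\ge12(h^2+1)(i-1)\ge(h+5i-3)^2.$$
The last inequality holds for $i=2$ and $i=h$, hence in between by convexity. In both cases we contradict (\ref{ineq}).
\end{proof}

\section{Lie Algebras and their Enveloping Algebras}

\begin{defn}
A \emph{full $(G,\chi)$-Lie algebra} is a $G$-graded space $Q$ with a multilinear operation $u_Q$, of the appropriate degrees, for every bracket $u$. These operations are required to satisfy all identities which hold for the primitive elements of all Hopf algebras in the category. The \emph{enveloping algebra} $U(Q)$ is the tensor algebra of $Q$ modulo the relations $u(v_1,\dots,v_n)=u_Q(v_1,\dots,v_n)$.
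\end{defn}

\begin{thm}\label{dich}
For every abelian group $G$ and every bicharacter $\chi$ the following are equivalent.
\begin{enumerate}
\item $\chi$ is symmetric.
\item The brackets of \cite{P} generate all brackets.
\item The indecomposable brackets have bounded length.
\item The map $Q\to U(Q)$ is injective for every full $(G,\chi)$-Lie algebra $Q$.
\end{enumerate}
\end{thm}

Our counterexamples to (4) follow the pattern of Cohn's examples for Jordan algebras \cite{C}. We find a primitive element which lies in the associative ideal generated by some relations, but not in their Lie ideal. That is, we look for a family $I$ with disjoint subsets $S,S'$ such that
\begin{equation}\label{star}
P(I)\cap(T_S+T_{S'})\ne D_S+D_{S'}.
\end{equation}
Remark \ref{red} applies to this condition.

\begin{lma}\label{mv}
\begin{enumerate}
\item If \textup{(\ref{star})} holds, then some full Lie algebra does not embed into its enveloping algebra.
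\item Let $a,b$ be two letters of a family $J$, and let $0\ne\gamma\in H^2(J)$. Suppose that $\gamma$ is killed by substituting a bracket $0\ne A\in P(S)$ for $a$, and also by substituting a bracket $0\ne B\in P(S')$ for $b$. Then \textup{(\ref{star})} holds for the family $I$ obtained by making both replacements.
\item Let $k=\C$. Suppose that $a\in J$ has degree $0$, and that $0\ne\gamma\in H^2(J)$ is killed by substituting $0\ne A\in P(S)$ for $a$. Then \textup{(\ref{star})} holds for the family obtained by replacing $a$ by two copies of $S$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Let $Q$ be the space of primitive elements of the free algebra on $I$, modulo the ideal generated under all brackets by $P(S)$ and $P(S')$. This ideal is homogeneous in each letter, and its part in $T(I)$ is $D_S+D_{S'}$. The natural homomorphism from the free algebra to $U(Q)$ sends each bracket to the image of its class in $Q$. It thus kills $P(S)$ and $P(S')$, and hence $T_S+T_{S'}$. By (\ref{star}) a nonzero element of $Q$ vanishes in $U(Q)$.

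(2) Let $z(a,b)$ be a cocycle representing $\gamma$. Write $z(A,b)=\bar\Delta w(b)$ and $z(a,B)=\bar\Delta w'(a)$. Then $w(B)-w'(A)$ is primitive and lies in $T_{S'}+T_S$. Suppose that it equals $v'-v$ with $v'\in D_{S'}$ and $v\in D_S$. Then
$$w(B)-v'=w'(A)-v\in T_S\cap T_{S'}=T(J)\otimes P(S)\otimes P(S').$$
Applying $\bar\Delta$ gives $z\otimes A\otimes B\in\bar\Delta T(J)\otimes P(S)\otimes P(S')$. So $\gamma=0$, a contradiction.

(3) Add a letter $b$ of degree $0$ and put $\gamma'=\gamma(ab-ba)$. The corresponding embedding $\Phi$ has the left homotopy inverse $z\mapsto(z|_J,z_b-z_a)$, which respects the local systems. So $\gamma'\ne0$ by Lemma \ref{dict}. Since $Ab-bA=\sum_iA(\dots,x_ib-bx_i,\dots)$, substituting $A$ for $a$ in $\gamma'$ gives a sum of substitutions into $\gamma(A)=0$. The same holds for $b$, and (2) applies.
\end{proof}

To produce such classes we use a version with parameters of the lantern relation among Dehn twists. Let $k=\C$. Let $I$ and $S\subset I$ be conforming, let $S$ have total degree $0$, and let $Y=Z\setminus S$ have at least three elements. On $\partial_S^\circ$ the system $L$ is pulled back along the map
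$$\partial^\circ_S=M_{S\cup o}\times M_{Y\cup a}\longrightarrow\Sigma_S:=M_{S\cup o}\times M_Y.$$
For each $y\in Y$ we have $t_{S\cup y}=1$, and the open stratum of $\partial_S\cap\partial_{S\cup y}$ is a copy of $\Sigma_S$. Since $\Sigma_S$ has trivial Picard group, the normal torus bundle of this stratum is a product $S^1\times S^1\times\Sigma_S$. We regard it as lying in $M_Z$. Its circles are the meridians $\mu_S$ and $\mu_{S\cup y}$.

Call $C\in H_{d-2}(\Sigma_S,L)$ \emph{flat} if $\omega\cap C=0$ for all $\omega\in H^1(\Sigma_S,\C)$. For a flat class $C$ and any class $\omega\in H^1$ of the torus bundle we have, up to a universal sign,
\begin{equation}\label{cap}
\omega\cap(\mu_S\times\mu_{S\cup y}\times C)=\omega(\mu_S)\,\mu_{S\cup y}\times C-\omega(\mu_{S\cup y})\,\mu_S\times C.
\end{equation}
The left side does not depend on the chosen product structure. So neither do the classes
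$$v_S(C):=\mu_S\times C,\qquad v_{S,y}(C):=\mu_{S\cup y}\times C\qquad\text{in }H_{d-1}(M_Z,L).$$

\begin{lma}\label{lantern}
Let $C$ be flat. The class $v_S(C)$ does not depend on $y$, and
$$(|Y|-2)\,v_S(C)=\sum_{y\in Y}v_{S,y}(C).$$
If $v_S(A\times B)=0$ for a nonzero flat class $A\times B$, then Lemma \textup{\ref{mv}(3)} applies to $J=I/S$ and $A$.
\end{lma}

\begin{proof}
Inside $\partial_S^\circ$ let $\tau_yC$ be the tube over $C$ around the section $z_a=z_y$. Let $\hat C_y$ be $C$ pushed off this section, so that $v_S(C)=\tau_S\hat C_y$. The fibres over $\Sigma_S$ are spheres punctured at $Y$, so $\sum_y\tau_yC=0$. Take the cap product of this relation with a logarithmic form having residues $1$ and $-1$ at $y$ and $y'$, and no other residues on the fibres. This gives $\hat C_y=\hat C_{y'}$.

Applying $\tau_S$ to the same relation gives $\sum_y\mu_S\times\mu_{S\cup y}\times C=0$ in $M_Z$. Take its cap product with the class of
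$$\frac1{2\pi\sqrt{-1}}\,d\log\frac{z_i-z_j}{z_{y_1}-z_{y_2}},\qquad i,j\in S,\quad y_1,y_2\in Y\setminus\infty.$$
This class has the value $1$ on $\mu_S$ and on $\mu_{S\cup y}$ for $y\ne\infty$. It has the value $-1$ on $\mu_{S\cup\infty}=\mu_{Y\setminus\infty}$. The formula now follows from (\ref{cap}).

Finally, for $C=A\times B$ we have $\hat C_y=A\times\hat B$, where $\hat B$ is a class on $M_{Y\cup a}$ projecting to $B$. By (\ref{mod}) it is a nonzero element of $H^2(I/S)$, and $\hat B(A)=\pm v_S(C)$ by (\ref{tube}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Let $\chi$ be symmetric. By Remark \ref{red} and Friedrichs' theorem, all brackets are generated by the color commutators. These are the brackets of \cite{P} for $n=2$. Full Lie algebras are then Lie color algebras, for which the Poincar\'e--Birkhoff--Witt theorem holds \cite{S}. So (1) implies (2), (3), and (4).

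Now let $\chi$ be nonsymmetric. If $t(g,g)=1$ for all $g$, then $t(g,h)^2=1$ for all $g,h$. So one of the following occurs.
\begin{itemize}
\item[(a)] Some $t(g,g)$ has infinite order.
\item[(b)] There are $g,h$ with $t(g,g)=t(h,h)=1$ and $t(g,h)=-1$.
\item[(c)] Some $t(g,g)$ has finite order $N\ge2$.
\end{itemize}
In each case we disprove (3) and (4) using only degrees in the subgroup generated by $g$, or by $g$ and $h$. The values of $t$ on this subgroup include only finitely many roots of unity. So the brackets of \cite{P} have bounded length there, and (2) fails as well. By Remark \ref{red} and Lemma \ref{mv}(1) we may take $k=\C$.

\emph{Case} (a). We write degrees as integers, meaning multiples of $g$. The family $(2,\dots,2,2-n)$ of length $n\ge3$ is conforming, and no proper subfamily is. It carries a nonzero bracket by \cite{K1}, which must be indecomposable. So (3) fails.

Let $J$ consist of eight letters of degree $7$ and two letters $a,b$ of degree $-14$. It is conforming, and its moduli space $M$ has dimension $8$. We claim that $H_7(M,L)\ne0$.

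For $x$ of degree $7$ we have $t_{xa}=t_{xb}=q_{xx}^{-4}$. So $Ea^{(5)}=Eb^{(5)}=0$ by (\ref{E}). Thus $E$ maps the four tensors $a^{(i)}\otimes b^{(8-i)}$ with $i\ge5$ into a space of dimension three, and likewise the four with $i\le3$. By Lemma \ref{elim}(3) the primitive elements of type $x^8ab$ span at least two dimensions. They correspond to the $S_8$-invariants of $P(J)$.

Now multiply $q_{xa}$ by $e^s$ and $q_{xb}$ by $e^{-s}$. The family stays conforming, but for small $s\ne0$ the letter $b$ is regular and the invariants have dimension one. If $H_7(M,L)$ were zero, the top boundary map of a finite $8$-dimensional cell model of $M$ would have constant rank near $s=0$. The spaces $P(J)$ would then form a vector bundle, and so would their $S_8$-invariants. This proves the claim.

The family $S=(-6,-12,4)$ is conforming and has total degree $-14$. Replace $a$ by $S$. In the new family no conforming subset contains exactly one or two letters of $S$. For two letters this is seen modulo $7$. For one letter, the other letters of the subset would need a total degree divisible by $49$. They would then be $(7,7,-14)$ or seven letters of degree $7$, and neither choice is conforming.

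We use the theorem of Cohen, Dimca and Orlik \cite[Theorem 1]{CDO}. It says that a rank one local system on the complement of a projective arrangement has homology only in the top degree if, for some hyperplane, the monodromy is nontrivial at every dense edge contained in it. Place one letter $s_1\in S$ at infinity, so that the new moduli space $M'$ is the complement of a projectivized braid arrangement. Take the hyperplane $z_{s_2}=z_b$ for another $s_2\in S$. Its dense edges correspond to boundary divisors separating $s_1$ from $s_2$, so the theorem applies to $M'$.

By (\ref{tube}), substituting a nonzero $A\in P(S)$ for $a$ therefore kills $H_7(M,L)\subset H^2(J)$. The same holds for $b$. By Lemma \ref{mv}(2), statement (4) fails.

\emph{Case} (b). For $e\ge0$ take three letters of degree $g$ and $6e+4$ letters of degree $h$. Let $m_{ij}$ be $e$, $-1/2$, or $0$ according as two, one, or none of the letters $i,j$ have degree $g$. Consider a subset with $s$ letters of degree $h$ and with $0$, $1$, $2$, or $3$ letters of degree $g$. The number in Lemma \ref{forms}(3) is, respectively,
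$$s-1,\qquad s/2,\qquad e+1,\qquad3e+2-s/2.$$
So there is an indecomposable bracket of length $6e+7$, and (3) fails.

For (\ref{star}) we may assume $2h=0$, by Remark \ref{red}. Take $I=(h,h,g,g,g+h)$, and let $S$ consist of the first two letters. Then $\Sigma_S=M_Y$ is a sphere with three punctures on which $L$ is nontrivial. So $H_0(\Sigma_S,L)=0$, and there is a nonzero flat class $C$. The class $v_{S,y}(C)$ is the tube, around $\partial_{S\cup y}$, over the product of $C$ with a point of $M_{S\cup y\cup o}$. The class of this point is zero, because $t_{iy}=-1$ for all $i\in S$ and $y\in Y$, including $y=\infty$. Lemma \ref{lantern} gives $v_S(C)=0$, and (4) fails.

\emph{Case} (c). Statement (3) fails by Theorem \ref{main}, applied to the multiples $n$ of $2N$.

For (\ref{star}) we may assume $G=\Z/2N\Z$, $g=1$, and $\chi(g,g)=q=\exp(\pi\sqrt{-1}/N)$. Let $l$ be a large multiple of $2N$, and let $I$ consist of $2l$ letters of degree $g$. Then $t_{ij}=q^2$ for all pairs in $Z$, including those containing $\infty$. Sending every half twist to $q$ defines a character of the mapping class group of a sphere with $2l+1$ marked points, because $q^l=1$. It makes $L$ a unitary local system equivariant under $\Sym(Z)$. The same holds for $l+1$ marked points.

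Consider the form on $l$ letters constructed in Step 2 of the proof of Theorem \ref{main}. It is a product of Vandermonde determinants on $N$ disjoint sets of size $l/N-1$, times a factor on which the permutations of these $l-N$ letters act by a character. So it generates a Specht module of $S_{l-N}$ whose diagram is a rectangle with sides $N$ and $l/N-1$. By the branching rule, the space $\cH$ for $l+1$ points contains an irreducible $S_{l+1}$-module $\cK$ whose diagram $\lambda$ contains this rectangle. Hence the first row and column of $\lambda$ satisfy
$$\lambda_1+\lambda_1'\le l/N+2N.$$
Fix an invariant inner product on $\cK$.

For each $l$-subset $S\subset Z$, both factors of $\Sigma_S$ are moduli spaces of $l+1$ points. Let $\cE_S=\cK\otimes\cK\subset H_{d-2}(\Sigma_S,L)$, and put $\cE=\bigoplus_S\cE_S$. All elements of $\cE_S$ are flat by Lemma \ref{forms}(2). By symmetry Lemma \ref{lantern} applies to every $S$, and the $v_S$ combine to a map $v:\cE\to H_{d-1}(M_Z,L)$.

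If $Z=S\sqcup\{y\}\sqcup S'$, then $\Sigma_S$ and $\Sigma_{S'}$ are both identified with the open stratum of $\partial_S\cap\partial_{S'}$. The resulting isomorphism exchanges the two factors and the labels $o$ and $y$. It induces a unitary map $\alpha_{S'S}:\cE_S\to\cE_{S'}$, with inverse $\alpha_{SS'}$, such that $v_{S,y}=v_{S'}\alpha_{S'S}$. Let $\alpha$ be the endomorphism of $\cE$ with these components. Lemma \ref{lantern} says that
\begin{equation}\label{eig}
(l-1)\,v=v\alpha.
\end{equation}

We estimate $\alpha^2$. Its diagonal blocks are $l+1$. Its other blocks go from $\cE_S$ to $\cE_{(S\setminus i)\cup j}$, for $i\in S$ and $j\notin S$, and are induced by the relabelling $(o\,i)(o\,j)$.

Two isometries between the same rank one local systems on a connected space differ by a scalar of modulus one. In particular, the stabilizer of $S$ acts on $\cK\otimes\cK$ in the standard way up to a character. Twist the two factors by signs to absorb this character, obtaining $\cK'$ and $\cK''$. As a unitary $\Sym(Z)$-module, $\cE$ is then the part of
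$$\tilde\cE=\operatorname{Ind}_{S_{l+1}\times S_{l+1}}^{\Sym(Z\cup o)}(\cK'\otimes\cK'')$$
in which $o$ belongs to the first block. Let $\Xi:\cE\to\cE^\perp$ be the off-diagonal block of the Jucys--Murphy element $\sum_{y\in Z}(o\,y)$ acting on $\tilde\cE$. The operator $\Xi^*\Xi$ also has diagonal blocks $l+1$, and its other blocks are $(o\,i)(o\,j)$. So the off-diagonal blocks of $\alpha^2$ and $\Xi^*\Xi$ agree up to scalars of modulus one. Both operators commute with $\Sym(Z)$, which is transitive on the triples $(S,i,j)$. Hence these scalars are all equal, and
$$\|\alpha^2\|\le2(l+1)+\|\Xi\|^2.$$

The eigenvalues of a Jucys--Murphy element are contents of boxes of the diagrams occurring in $\tilde\cE$. By the Littlewood--Richardson rule they lie in an interval of length $2(\lambda_1+\lambda'_1)$. Subtracting its midpoint does not change $\Xi$, so $\|\Xi\|\le\lambda_1+\lambda_1'$. As $N\ge2$, we get for large $l$
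$$\|\alpha^2\|\le2(l+1)+(l/N+2N)^2<(l-1)^2.$$
Thus $l-1-\alpha$ is invertible, and (\ref{eig}) gives $v=0$. By Lemmas \ref{lantern} and \ref{mv}, statement (4) fails.
\end{proof}

We end with some instances of the two theorems.

\begin{eg}
(1) Let $t(g,g)$ have order $N$, and consider brackets of length $n\ge3$ on elements of degree $g$. For $N=2$ there is an indecomposable one exactly when $4\mid n$. For $N$ an odd prime power there is one exactly when $N\mid n$. For $N=6$ there is one exactly when $n\equiv0,4,9\pmod{12}$.

(2) Let $N\ge2$ and $2N\mid n$. The Specht module used in case (c) consists, apart from $0$, of indecomposable brackets. So any generating set of brackets contains, together with their permutations, at least as many independent ones of length $n$ as there are standard tableaux on an $N\times(n/N-1)$ rectangle. For fixed $N$ this number is $N^{n-O(\log n)}$.

(3) Let $G=\Z/2\Z\times\Z/2\Z$ with generators $g,h$. Let $\chi(g,h)=-1$ and $\chi(g,g)=\chi(h,g)=\chi(h,h)=1$. Take generators $x_1,\dots,x_4$ of degree $h$, generators $y_1,y_2$ of degree $g$, and a generator $y_3$ of degree $g+h$. Let $Q$ be the full Lie algebra on these generators with the two relations $[x_1,x_2]=[x_3,x_4]=0$. By case (b), some bracket in all seven generators is nonzero in $Q$ and zero in $U(Q)$.
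\end{eg}

\end{document}
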